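# College Admissions with Attributes in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a market with $n$ students and $k$ colleges, deferred acceptance makes up to $nk$ proposals. When preferences come from a fixed number $d$ of real attributes, the market is described by only $O(n+k)$ numbers, and it is natural to ask whether a stable matching can be found faster. We show that it can when there are polynomially more students than colleges. Our algorithm computes the exact student-optimal stable matching in expected time $O(n\log k+k^{O(d)})$, for arbitrary real attributes and weights on both sides. For $k\le n^{c/d}$, where $c>0$ is a small constant, this is $O(n\log k)$, which is optimal. For similarly small $k$, admission cutoffs can be maintained in sublinear time as students and seats come and go. The proof rests on a comparison between two markets whose priorities agree up to a coarse rounding: either they have the same outcome, or some college has its cutoff in the same rounding window in both. The balanced case $k=n$ remains open.

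## 1 Introduction

The college admissions problem of Gale and Shapley (1962) asks for an assignment of students to colleges that no student and college would jointly abandon. Deferred acceptance solves it with at most one proposal per student–college pair. For arbitrary preferences, even verifying stability requires inspecting a constant fraction of the pairs in the worst case (Ng and Hirschberg, 1990; Gonczarowski et al., 2019).

Preferences in large markets are seldom arbitrary. In the *$d$-attribute model* of Bhatnagar, Greenberg and Randall (2008), every participant has $d$ attributes and ranks the other side by a personal weighted sum of theirs. Whether this structure permits faster algorithms was raised in that paper and studied by Künnemann et al. (2019). They obtained faster algorithms when the values come from a small set, or when one side has a single attribute. To our knowledge, no worst-case $o(nk)$ algorithm was known for general real attributes on both sides. We give one for many-to-one markets with few colleges.

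| Task | Previous bound | This paper |
|---|---|---|
| Student-optimal stable matching | $O(nk\log n)$ | $O(n\log k+k^{O(d)})$ (Thm. 4.5) |
| Decision-tree lower bound | | $\Omega(n\log k)$ (Prop. 4.6) |
| Marriage with $K$ kinds of women | $O(Kn\log n)$ | $O(n\log K+K^{O(d)})$ (Cor. 4.7) |
| Cutoffs after an update, $k\le n^{\varepsilon}$ | recomputation | $O(n^{1-\varepsilon})$ (Thm. 5.1) |
| Balanced market, $k=n$ | $\tilde O(n^2)$ | not improved |

*Table 1: Summary of results for fixed $d$. Our upper bounds hold in expectation.*

**Motivation.** Centralized admissions systems typically have many more applicants than institutions. An institution scores applicants by a weighted sum of examination results, and an applicant trades off a few features such as distance, cost and reputation. The operator may also need to clear the market repeatedly, for example to assess a change in the number of seats. Ideally the first run would cost little more than reading the input, and later runs would cost less.

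### 1.1 Challenges and Contributions

The obvious plan is to round the priorities, group similar students, and solve the smaller market. The difficulty is that stable matchings are not continuous in the priorities. Exchanging two adjacent students in one college's order can reassign almost everybody.

Our contributions are the following.

- **A shared window.** Cut each college's priority order into windows, and reorder the students arbitrarily inside each window. We show that if the outcome changes, then at least one college has its old and new cutoffs in the same window, and that window was reordered. Consequently, $k+1$ rounds of solving a rounded market and restoring the windows at its cutoffs recover the exact outcome.

- **An optimal algorithm for few colleges.** With $k^{O(1)}$ windows per college, the students fall into $k^{O(d)}$ types, given by faces of hyperplane arrangements. Each rounded market is then a much smaller attribute market, which we solve recursively.

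- **Changing markets.** The windows and types do not depend on the capacities. They can be reused after an update, so the new cutoffs are found without looking at most students.

We fall short of the one-to-one form of the question. Our bound improves on deferred acceptance only for $k\le n^{O(1/d)}$, and it gives no subquadratic algorithm for $n$ men and $n$ women with unrestricted real attributes.

### 1.2 Related Work

The closest work is that of Künnemann et al. (2019). Their algorithm for small value sets merges identical women into colleges and runs deferred acceptance on the resulting many-to-one market. Corollary 4.7 accelerates this step. They also verify stability in subquadratic time for fixed $d$, and prove a conditional quadratic lower bound for $d=\omega(\log n)$. Fast geometric algorithms are known for *symmetric* preferences, where mutual first choices can be matched greedily (Eppstein, Goodrich and Mamano, 2017; Mamano et al., 2019). Our markets need not contain mutual first choices.

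Several of our tools are standard. We describe stable matchings by cutoffs, as do Azevedo and Leshno (2016). Markets with many identical students are stable allocation problems (Baïou and Balinski, 2002; Dean and Munshi, 2010). Counting preference orders by the cells of an arrangement is a familiar device, used for stable matching by Shaki, Gan and Kraus (2025). Our recursion follows the pattern of Clarkson's (1995) linear programming algorithm, in which each round acquires one more element of a small unknown basis.

Recent work on fixed points is related in spirit. Fan and Kim (2026) solve ARRIVAL, a token-routing problem with monotonicity and conservation properties like those of deferred acceptance, by working with local routing functions that have too many breakpoints to list. Fixed points of general $\ell_1$-contractions can now be approximated in polynomial time (arXiv:2612.23939; arXiv:2612.20066). Together with range counting, those results may give another route to a near-linear bound for small $k$. Our argument does not use them. It is combinatorial, selects the student-optimal matching, and attains the optimal factor $\log k$.

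## 2 Preliminaries

A *market* has a set $S$ of $n$ students and a set $C$ of $k\ge2$ colleges. College $c$ has an integer capacity $q_c\ge1$ and a strict priority order $\succ_c$ on $S$. Each student has a *list*, which strictly ranks the colleges with which she forms a mutually acceptable pair.

A *matching* assigns each student to at most one college on her list, and at most $q_c$ students to college $c$. A student *desires* a college on her list if she is unassigned or ranks it above her assignment.

**Definition 2.1 (Stability).** A matching is *stable* if, whenever a student $s$ desires a college $c$, that college is full and all its students have higher priority than $s$.

A stable matching is *student-optimal* if every student weakly prefers it to every other stable matching. Exactly one such matching exists (Gale and Shapley, 1962).

### 2.1 The Attribute Model

Student $s$ has weights $\alpha_s\in\mathbb R^d$ and attributes $x_s\in\mathbb R^d$. College $c$ has weights $\beta_c\in\mathbb R^d$ and attributes $y_c\in\mathbb R^d$. Their values for each other are

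$$
v_s(c)=\langle\alpha_s,y_c\rangle,\qquad v_c(s)=\langle\beta_c,x_s\rangle .
$$

The pair is acceptable if both values are positive. Higher values are preferred. Students break ties by a fixed order of the colleges. Colleges break ties in favor of the smaller *key*, a number unique to each student. We make no general position assumption.

**Other preferences.** One extra coordinate can shift all values of a participant by a constant. This covers complete lists and individual acceptability thresholds. Values given by polynomials of bounded degree, such as negated squared distances, become inner products after taking monomials as coordinates.

**Computation.** We use the real RAM with random choices. The dimension $d$ is fixed, and multiplicative constants may depend on it. Our algorithms are always correct, and only their running times are random.

## 3 Structure of the Student-Optimal Matching

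One might hope that a small change in priorities moves every admission threshold only a little. The following market shows otherwise.

**Example 1.** Colleges $a,b,c$ have capacities $q,q,1$. The students are given below, where $z>0$ and $z\ne1$. The market has a three-attribute representation in which $y_a,y_b,y_c$ and $\beta_a,\beta_b,\beta_c$ are the unit vectors.

| Students | List | $v_a$ | $v_b$ | $v_c$ |
|---|---|---|---|---|
| $q$ of kind I | $a,b$ | 1 | 2 | 0 |
| $q$ of kind II | $b,a$ | 3 | 1 | 0 |
| $u$ | $c$ | 0 | 0 | $z$ |
| $w$ | $c,a$ | 2 | 0 | 1 |

If $z<1$, everyone except $u$ receives her first choice.

If $z>1$, then $u$ takes $c$. All students of kinds I and II are assigned, since each kind has top priority at its second choice. If a student of kind I were at $a$, stability would put $w$ there too, and $2q+1$ students would occupy $2q$ seats. So kind I fills $b$ and kind II fills $a$.

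Thus exchanging $u$ and $w$ at college $c$ reassigns all $2q$ other students. However, the best student rejected by $c$ hardly changes in priority. We will show that a college with this property always exists.

### 3.1 Cutoffs

A *profile* $X=(X_c)_{c\in C}$ specifies a set $X_c\subseteq S$ of students excluded from each college. At $X$, a student *demands* the first college on her list that does not exclude her, if there is one. For $A\subseteq C$, let $D_A(X)$ be the set of students demanding a college in $A$, and write $D_c$ for $D_{\{c\}}$. Demand depends on the lists but not on the priorities. A profile is *feasible* if $|D_c(X)|\le q_c$ for all $c$.

**Observation 3.1.** If $X_c\supseteq Y_c$ for $c\in A$ and $X_c\subseteq Y_c$ for $c\notin A$, then $D_A(X)\subseteq D_A(Y)$.

*Proof.* Suppose that $s$ demands $a\in A$ at $X$. Then $a$ does not exclude her at $Y$. Every college outside $A$ that she prefers to $a$ excludes her at $X$, and hence at $Y$. So at $Y$ she demands $a$ or a better college in $A$. ∎

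Consider the following *raising process*, a form of deferred acceptance. Start with every $X_c$ empty. While some college has $|D_c(X)|>q_c$, *raise* it by adding to $X_c$ its lowest-priority student not yet in $X_c$. The process ends at a feasible profile $R$.

The *cutoff* $r_c$ is the highest-priority student who desires $c$ in the student-optimal stable matching. If nobody desires $c$, it has no cutoff. The next lemma is standard, and we prove it in the appendix.

**Lemma 3.2.**

1. Throughout the process, $X_c\ne\varnothing$ implies $|D_c(X)|\ge q_c$.
2. Assigning each student to her demand at $R$ gives the student-optimal stable matching.
3. If $c$ has no cutoff, then $R_c=\varnothing$. Otherwise $R_c$ consists of $r_c$ and all students below her in $\succ_c$.

### 3.2 A Shared Window

**Definition 3.3 (Sketch).** For each college $c$ of a market $M$, fix a partition of $S$ into intervals of $\succ_c$, called the *windows* of $c$. A *sketch* of $M$ is a market $M'$ with the same students, lists and capacities, in which $\succ'_c$ agrees with $\succ_c$ on any two students in different windows of $c$. A window is *faithful* if the two orders also agree inside it.

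Write $R'$ and $r'_c$ for the final profile and the cutoffs of $M'$.

**Theorem 3.4.** If $R\ne R'$, then there is a college $c$ for which $r_c$ and $r'_c$ both exist and lie in the same unfaithful window.

*Proof.* Suppose there is no such college. We first claim that every college satisfies one of

$$
\text{(i) } R_c=R'_c,\qquad
\text{(ii) } R'_c\ne\varnothing\text{ and }R_c\subseteq R'_c\setminus\{r'_c\},\qquad
\text{(iii) } R_c\ne\varnothing\text{ and }R'_c\subseteq R_c\setminus\{r_c\}.
$$

This is immediate if either set is empty. If $r_c$ lies in a lower window than $r'_c$, then every member of $R_c$ lies in a lower window than $r'_c$, which gives (ii). The opposite case gives (iii). Otherwise the two cutoffs lie in the same faithful window. Both sets then consist of all lower windows together with a bottom segment of that window, in a common order. This again gives one of the three cases.

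Let $A$ be the set of colleges satisfying (ii), and suppose that $A\ne\varnothing$. Every college in $A$ is raised during the raising process for $M'$. Consider the last step of that process that raises a college in $A$. Let $a$ be that college, and let $X$ be the profile just before the step.

We have $X_a=R'_a\setminus\{r'_a\}$ and $|D_a(X)|>q_a$. Every other $c\in A$ has $X_c=R'_c\ne\varnothing$, so $|D_c(X)|\ge q_c$ by Lemma 3.2. Hence

$$
|D_A(X)|>\sum_{c\in A}q_c .
$$

For $c\in A$, condition (ii) gives $X_c\supseteq R_c$. For $c\notin A$, condition (i) or (iii) gives $X_c\subseteq R'_c\subseteq R_c$. Observation 3.1 therefore yields $D_A(X)\subseteq D_A(R)$. This contradicts the feasibility of $R$.

So no college satisfies (ii). Exchanging the roles of $M$ and $M'$ shows that none satisfies (iii). Thus $R=R'$. ∎

### 3.3 Computing Cutoffs from Sketches

The theorem does not say which college has the correct window. We can afford to treat all of them as if they did.

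The *refinement loop* maintains a set of *open* windows, initially empty. In each round it takes any sketch in which all open windows are faithful, and computes the cutoffs of that sketch. If each cutoff lies in an open window of its college, the loop returns these cutoffs. Otherwise it opens the windows containing them and continues.

**Corollary 3.5.** The refinement loop returns the cutoffs of $M$ within $k+1$ rounds. At most $k^2$ windows are ever open.

*Proof.* Note first that if $R_c=R'_c\ne\varnothing$, then $r_c$ and $r'_c$ lie in the same window, namely the highest one meeting this set. If that window is faithful, then $r_c=r'_c$.

When the loop stops, all cutoffs of the sketch lie in faithful windows. Theorem 3.4 gives $R=R'$, so the returned cutoffs are correct.

Call a window of $c$ *critical* if it contains $r_c$. There are at most $k$ critical windows. We claim that every round that does not stop opens a new one. If $R\ne R'$, Theorem 3.4 provides a critical window that contains a cutoff of the sketch and is unfaithful, hence not yet open. If $R=R'$, every window containing a cutoff of the sketch is critical, and one of them is not yet open.

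So at most $k$ rounds fail to stop, and each opens at most $k$ windows. ∎

## 4 Small Number of Colleges

We now use the attributes to construct sketches with short descriptions.

### 4.1 A Model with Multiplicities

A *record* $\rho$ consists of vectors $\alpha_\rho,x_\rho$, a key, and a positive integer multiplicity $w_\rho$. Distinct records have distinct keys. A record stands for $w_\rho$ students $(\rho,1),\dots,(\rho,w_\rho)$ with these vectors. Colleges compare students by value, then by key, and then in favor of the smaller copy number. The copies of a record are therefore consecutive in every priority order.

The input market has $n$ records of multiplicity one. Markets with few records can be solved directly by the stable allocation algorithm of Dean and Munshi (2010). The appendix gives the reduction.

**Lemma 4.1.** The cutoffs of a market with $N$ records can be computed in time $O(Nk\log(Nk))$, whatever the multiplicities.

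### 4.2 Types and Windows

We use point location in hyperplane arrangements in the following form.

**Fact 4.2 (Chazelle, 1993; Meiser, 1993).** For fixed $d$, any $h\ge2$ affine functions on $\mathbb R^d$ can be preprocessed in expected time $h^{O(d)}$ to support the following query. Given a point, return in time $O(\log h)$ one of $h^{O(d)}$ labels, such that points with the same label give every function the same sign in $\{-,0,+\}$.

**Lemma 4.3.** Let $P$ be a set of $m\ge1$ records, called *pivots*. After expected preprocessing time $(km)^{O(d)}$, any record can be assigned one of $(km)^{O(d)}$ *types* in time $O(\log(km))$. Records of the same type have the same list, and every college compares them in the same way with every pivot.

*Proof.* The type of $\rho$ has three components:

- the label of $\alpha_\rho$ for the functions $\langle\alpha,y_c\rangle$ and $\langle\alpha,y_c-y_{c'}\rangle$, over $c,c'\in C$;
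- the label of $x_\rho$ for the functions $\langle\beta_c,x\rangle$ and $\langle\beta_c,x-x_p\rangle$, over $c\in C$ and $p\in P$;
- the position of its key among the pivots' keys, distinguishing equality.

The first component determines the record's ranking of the colleges and which of them it accepts. The second determines which colleges accept it. The second and third determine its comparison with each pivot, including ties. The bounds follow from Fact 4.2 and binary search on the keys. ∎

Pivots also define windows. Put two records in the same window of $c$ if $c$ ranks the same number of pivots strictly above them. These windows are intervals of $\succ_c$, and each type lies within a single window of each college.

**Lemma 4.4.** There are constants $\gamma=\gamma(d)$ and $\kappa=O(d)$, both at least one, for which the following holds. Let $1\le T\le N/4$ and $\Phi=\gamma(kT)^\kappa$. In expected time $O(N\log(kT)+\Phi)$, we can choose pivots for a market with $N$ records so that:

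1. every window contains at most $N/T$ records;
2. there are at most $\Phi$ possible types.

Within the same time we obtain the members, total multiplicity and $k$ windows of every nonempty type.

*Proof.* Draw $m=\lceil4T\ln(8kT)\rceil$ records uniformly with replacement, and use the distinct ones as pivots.

Put $b=\lfloor N/(2T)\rfloor$, so $b\ge N/(4T)$. Cut each college's order of the records into consecutive blocks of size $b$, leaving a remainder of fewer than $b$ records. There are at most $4kT$ blocks in total. Each misses the sample with probability at most $e^{-m/(4T)}\le1/(8kT)$. Thus every block contains a pivot with probability at least $1/2$.

In that event, a run of non-pivots has length at most $2b-2$. A window consists of such a run and at most one pivot, so it has at most $2b-1\le N/T$ records.

Apply Lemma 4.3 and group the records by type. Compute the windows of each type from one of its members, using $O(km)$ comparisons. The window sizes follow from the type sizes. If some window is too large, draw a new sample. The expected number of attempts is at most two. Since $m=O((kT)^2)$, suitable $\gamma$ and $\kappa$ bound both the number of types and all costs other than classifying the records. ∎

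**The compressed sketch.** Given a set of open windows, call a type *open* if it lies in an open window of some college. Keep every record of an open type unchanged. Replace each other nonempty type by a single record, with the vectors and key of one of its members and the total multiplicity of the type. Identify the copies of this record with the students of the type in any way.

The result is a sketch. Each student keeps her list. Her new record is an original record lying in the same windows as her old one, so students in different windows are compared as before. Moreover, an open window contains only unchanged records and is therefore faithful.

If at most $k^2$ windows are open, the compressed sketch has at most

$$
\Phi+k^2N/T \tag{1}
$$

records. It can be built in time $O(k\Phi+k^2N/T)$, by inspecting the windows of each type and listing only the members of open types.

### 4.3 An Efficient Algorithm for Small $k$

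Fix

$$
T=2k^2(k+1)^2,\qquad \Phi=\gamma(kT)^\kappa,\qquad N_0=\max\{4T,\;2(k+1)^2\Phi\}=k^{O(d)}.
$$

**Algorithm 1: $\mathrm{Cutoffs}(M)$, for a market with $N$ records.**

1. If $N\le N_0$, return the cutoffs computed by Lemma 4.1.
2. Compute windows and types by Lemma 4.4. Initially no window is open.
3. Build the compressed sketch $M'$ and call $\mathrm{Cutoffs}(M')$.
4. If every returned cutoff lies in an open window of its college, return these cutoffs. Otherwise open the windows containing them and go to Step 3.

A cutoff returned in Step 4 belongs to an unchanged record, so it names the same student in $M$ and $M'$.

**Theorem 4.5.** The student-optimal stable matching of a $d$-attribute market with $n$ students and $k$ colleges can be computed in expected time $O(n\log k+k^{O(d)})$.

*Proof.* We prove correctness by induction on $N$. Lemma 4.1 covers $N\le N_0$. For $N>N_0$, at most $k^2$ windows are open during the first $k+1$ rounds. By (1), the sketches in those rounds have at most

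$$
\frac{N}{2(k+1)^2}+\frac{N}{2(k+1)^2}=\frac{N}{(k+1)^2}
$$

records. They are solved correctly by induction. Corollary 3.5 then shows that the algorithm stops within these rounds and returns the cutoffs of $M$.

For the running time, depth $j$ of the recursion contains at most $(k+1)^j$ calls, each with at most $n/(k+1)^{2j}$ records. The calls at depth $j$ thus have at most $n/(k+1)^j$ records in total. These bounds hold for every outcome of the random choices.

A call with $N>N_0$ spends expected time $O(N\log k)$ in Step 2. Building its sketches takes time

$$
(k+1)\cdot O\!\left(k\Phi+\frac{N}{(k+1)^2}\right)=O(N).
$$

A call with $N\le N_0$ takes time $O(Nk\log k)$, because $\log N_0=O(\log k)$.

If $n\le N_0$, the total is $k^{O(d)}$. Otherwise, calls of the latter kind occur only at depths $j\ge1$, and the expected total is

$$
O\left(\sum_{j\ge0}\frac{n\log k}{(k+1)^j}+\sum_{j\ge1}\frac{nk\log k}{(k+1)^j}\right)=O(n\log k).
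$$

It remains to assign the students. Apply Lemma 4.3 with the cutoff students as pivots, or with any one student if there are no cutoffs. By Lemma 3.2, students of the same type are excluded by the same colleges at $R$, and so receive the same assignment. Compute it for one member of each type and copy it to the others. This takes expected time $O(n\log k+k^{O(d)})$. ∎

The leading term cannot be improved by an algorithm that accesses the real inputs through sign tests.

**Proposition 4.6.** Let $k$ divide $n$. Every randomized decision tree with three-way tests that always outputs a stable matching has expected depth $\Omega(n\log k)$ on some market with $d=1$.

*Proof.* Number the colleges $1,\dots,k$. Let all weights be one, $y_c=k+1-c$ and $q_c=n/k$. For distinct positive $x_s$, the unique stable matching sends the top $n/k$ students to college 1, the next $n/k$ to college 2, and so on.

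Split the students into $n/k$ fixed groups of size $k$. Every matching that sends each group bijectively to the colleges arises for some choice of the $x_s$. This gives $(k!)^{n/k}$ inputs with distinct outputs. After fixing the random choices, the average depth over these inputs is at least $(n/k)\log_3(k!)=\Omega(n\log k)$. Averaging over the random choices completes the proof. ∎

On these markets, student-proposing deferred acceptance makes $n(k+1)/2$ proposals.

Theorem 4.5 also applies to the one-to-one markets treated by Künnemann et al. (2019) in time $O(Kn\log n)$. There, stability means that no two participants strictly prefer each other to their partners.

**Corollary 4.7.** Consider a $d$-attribute marriage market with complete lists, $n$ men and $n$ women. If the women have $K\ge2$ distinct pairs of attribute and weight vectors, a stable matching can be found in expected time $O(n\log K+K^{O(d)})$.

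*Proof.* Group identical women with a balanced search tree, and treat each group as a college whose capacity is its size. Apply Theorem 4.5, then pair the men and women within each college arbitrarily. Men are indifferent within a group. A blocking pair would therefore involve a different college from the man's own, and would violate stability of the many-to-one matching. ∎

## 5 Changing Markets

Deleting $u$ from Example 1 with $z>1$ reassigns almost every student. An explicit matching therefore cannot be updated in sublinear time. The cutoffs can, and they determine any given student's assignment in time $O(k)$.

An *update* inserts a student with a new key, deletes a student, or changes the capacities arbitrarily.

**Theorem 5.1.** For every $d$ there is $\varepsilon>0$ with the following property. As long as $k\le n^\varepsilon$, the cutoffs can be maintained in amortized expected time $O(n^{1-\varepsilon})$ per update, after expected preprocessing time $O(n\log n)$.

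*Proof.* Let $\varepsilon=1/(14\kappa)$. We may assume that $n$ exceeds a sufficiently large constant. Divide the updates into phases.

At the start of a phase with $n$ students, apply Lemma 4.4 with $T=\lceil n^{6\varepsilon}\rceil$. Then $\Phi=O(n^{7\varepsilon\kappa})=O(n^{1/2})$, so this takes expected time $O(n\log n)$. The phase lasts $\lfloor n/T\rfloor$ updates. The amortized cost of starting it is $O(T\log n)=O(n^{1-\varepsilon})$.

During the phase, the pivots remain fixed reference points even if their students are deleted. The number of students stays $\Theta(n)$, and every window contains at most $2n/T$ of them. We store the members of each type in a doubly linked list with a counter. An inserted student is classified in time $O(\log n)$. If her type was empty, its windows are computed in time $O(kT\log n)=O(n^{1-\varepsilon})$.

After each update, run the refinement loop from an empty set of open windows, solving the compressed sketches by Lemma 4.1. Each sketch has

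$$
O(\Phi+k^2n/T)=O(n^{1-4\varepsilon})
$$

records. By Corollary 3.5, the loop returns the correct cutoffs in total time

$$
(k+1)\cdot O(n^{1-4\varepsilon}k\log n)=O(n^{1-2\varepsilon}\log n)=O(n^{1-\varepsilon}).\qquad∎
$$

## 6 Conclusion

For attribute markets with few colleges, the student-optimal stable matching can be computed in the optimal time $\Theta(n\log k)$. Rounding the priorities may misplace almost every student, but it always leaves one cutoff in the right window, and this suffices for an exact algorithm.

Two features of the proof confine it to unbalanced markets. The number of types must be smaller than the number of students, and the refinement loop guarantees only one new critical window per round. Whether a stable matching can be found in strongly subquadratic time for $k=n$ and every fixed $d$ remains open.

## A Omitted Proofs

**Proof of Lemma 3.2.** Raising $c$ removes at most one student from $D_c$, and happens only when $|D_c|>q_c$. Raising another college removes nobody from $D_c$. This proves part 1.

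Next, let $Y$ be a feasible profile in which each $Y_c$ is a bottom segment of $\succ_c$. We show by induction that $X_c\subseteq Y_c$ for all $c$ throughout the process. Suppose that $c$ is about to be raised. If $X_c=Y_c$, Observation 3.1 with $A=\{c\}$ gives $D_c(X)\subseteq D_c(Y)$, contradicting feasibility of $Y$. So $X_c$ is a proper subset of $Y_c$, and raising $c$ preserves the inclusion. In particular, $R_c\subseteq Y_c$ for all $c$.

Let $\mu$ assign each student to her demand at $R$. If $s$ desires $c$ in $\mu$, then $s\in R_c$. By part 1, college $c$ is full. Its students lie outside $R_c$ and so have higher priority than $s$. Thus $\mu$ is stable.

For any stable matching $\nu$, let $Y^\nu_c$ be the smallest bottom segment of $\succ_c$ containing all students who desire $c$ in $\nu$. Every student is excluded at $Y^\nu$ from the colleges she desires. By stability, she is not excluded from her own college. So demand at $Y^\nu$ reproduces $\nu$, and $Y^\nu$ is feasible. It follows that $R_c\subseteq Y^\nu_c$ for all $c$. Every student therefore weakly prefers $\mu$ to $\nu$, proving part 2.

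Finally, every student who desires $c$ in $\mu$ belongs to $R_c$, so $Y^\mu_c\subseteq R_c$. The reverse inclusion was just shown. This proves part 3. ∎

**Proof of Lemma 4.1.** An *allocation* gives an amount $f(\rho,c)\ge0$ to each acceptable pair, with total at most $w_\rho$ for each record and at most $q_c$ for each college. It is *stable* if there is no acceptable pair $(\rho,c)$ such that both of the following hold:

- $\rho$ has a positive amount unassigned or at a college worse than $c$;
- $c$ has spare capacity or a positive amount from a record of lower priority than $\rho$.

We use the following result of Dean and Munshi (2010), which builds on Baïou and Balinski (2002). There is a stable allocation $f^*$ that is lexicographically best for every record among all stable allocations. It is integral for integral data. Given the preference lists, it can be computed in $O(E\log V)$ operations on an instance with $E$ acceptable pairs and $V$ participants.

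Building and sorting the lists, and then computing $f^*$, takes time $O(Nk\log(Nk))$.

Expand $f^*$ into a matching $\nu$ by giving the better colleges of each record to its copies with smaller numbers. This matching is stable. Indeed, suppose that $(\rho,i)$ desires $c$. Stability of $f^*$ implies that $c$ is full and holds no record of lower priority. Any copies of $\rho$ at $c$ have numbers smaller than $i$.

Conversely, counting copies in the student-optimal matching $\mu$ gives a stable allocation $f_\mu$. Every student weakly prefers $\mu$ to $\nu$. If some copy of $\rho$ preferred it strictly, then $f_\mu$ would be lexicographically better than $f^*$ for $\rho$. Hence $\mu=\nu$.

For $c$ on the list of $\rho$, let $a(\rho,c)$ be the amount that $f^*$ assigns from $\rho$ to $c$ or better. The copies of $\rho$ that desire $c$ are exactly those numbered above $a(\rho,c)$. Thus $r_c=(\rho,a(\rho,c)+1)$, where $\rho$ is the highest-priority record that lists $c$ and has $a(\rho,c)<w_\rho$. If there is no such record, $c$ has no cutoff. All cutoffs are read off in time $O(Nk)$. ∎
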